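\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Num}{Num}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\Ibar}{\overline{\mathcal{I}}}
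\newcommand{\fbar}{\overline{f}}

\title[A short count of the 527 elliptic fibrations]{A short count of the 527 elliptic fibrations on an Enriques surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brandhorst and Gonz\'alez-Alonso proved that the isomorphism classes of elliptic fibrations on an Enriques surface, weighted by their ramification degrees, always add up to 527.
We give a short proof, valid in every characteristic. It consists of a Euclidean algorithm for isotropic vectors and one rational equivalence on the fiber square of an elliptic fibration.
The Torelli theorem is used only to identify the weights, over the complex numbers, with the local degrees of a map of period spaces.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $k$ is an algebraically closed field and $Y/k$ is an Enriques surface, that is, a smooth projective surface with numerically trivial canonical class and $b_2(Y)=10$.
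By an elliptic fibration we mean a morphism $\phi\colon Y\to\PP^1$ whose generic fiber is a geometrically integral curve of arithmetic genus one. Outside characteristic two this curve is smooth (Remark~\ref{rem:smooth}). In characteristic two our convention includes the quasi-elliptic fibrations.
The class of a fiber in $S_Y:=\Num(Y)$ is twice a primitive class $f$, the \emph{half fiber}. Isomorphism classes of elliptic fibrations are the same as $\Aut(Y)$-orbits on the set $\E(Y)$ of half fibers.

Barth and Peters \cite{BP} found $527$ orbits on a very general complex Enriques surface; see Martin \cite{Martin} for positive characteristic. Special surfaces can have fewer. Brandhorst and Gonz\'alez-Alonso \cite{BGA}, following a suggestion of Cossec, accounted for the difference by the ramification of the forgetful map
\[\P^e_0\colon \M_{En,e}\to\M_{En},\qquad [Y,f]\mapsto[Y]\]
from the moduli space of elliptic Enriques surfaces to that of Enriques surfaces. The purpose of this note is to give a simpler proof of their result.

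\begin{theorem}[{\cite[Theorem 1.1]{BGA}}]\label{thm:intro}
Let $Y$ be a complex Enriques surface, and let $r_f$ be the ramification degree of $\P^e_0$ at $[Y,f]$. Then
\[\sum_{f\in\E(Y)/\Aut(Y)} r_f=527.\]
\end{theorem}

Both the orbits and their weights can be read off modulo $2$. Write $\aut(Y)$ for the image of $\Aut(Y)$ in $O(S_Y)$ and $W(Y)$ for the group generated by the reflections in smooth rational curves. The first group normalises the second, so $G_Y:=W(Y)\cdot\aut(Y)$ is a group. Its image $\Gbar_Y$ in $O(S_Y\otimes\FF_2)$ is the \emph{Vinberg group} of \cite{BGA}. It acts on
\[\Ibar:=\{\overline{x}\in S_Y\otimes\FF_2\mid \overline{x}\neq0,\ x^2/2\equiv 0 \bmod 2\},\]
where $\overline{x}$ denotes the reduction of $x\in S_Y$.

\begin{proposition}\label{prop:intro}
Let $Y/k$ be an Enriques surface.
\begin{enumerate}
\item[(a)] If $k=\CC$, then $r_f=\#(\Gbar_Y\cdot\fbar)$ for all $f\in\E(Y)$.
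\item[(b)] In any characteristic, $f\mapsto\fbar$ induces a bijection $\E(Y)/\Aut(Y)\to\Ibar/\Gbar_Y$, and
\[\sum_{f\in\E(Y)/\Aut(Y)}\#(\Gbar_Y\cdot\fbar)=527.\]
\end{enumerate}
\end{proposition}

In characteristic not two this is \cite[Proposition 1.2, Corollary 5.1, Theorem 5.4]{BGA}. Characteristic two is due to Brandhorst, Martin and Schnieders \cite[Corollary 3.8]{BMS}.
These are the two proofs known to us. Both show that $G_Y$ contains the $2$-congruence subgroup $G_0$, and then rely on the count of $G_0$-orbits of isotropic vectors in \cite{BP}.
In \cite{BGA} the inclusion $G_0\subseteq G_Y$ comes from the K3 cover, by the Torelli theorem, lifting to characteristic zero and the crystalline Torelli theorem.
The proof in \cite{BMS} avoids these tools and is the closest to ours. It starts from the theorem of Coble and Looijenga, in Allcock's treatment \cite{Allcock}, that $G_0$ is generated by the \emph{Bertini involutions} $\id_U\oplus-\id_{E_8}$. It places these in $G_Y$ by means of the structure theory of bielliptic maps onto quartic del Pezzo surfaces and the local class groups of rational double points, with a separate argument for inseparable maps.

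We keep the group $G_Y$ from \cite{BGA} and the use of Bertini involutions from \cite{BMS}. The results just listed are replaced by two direct arguments.
\begin{enumerate}
\item If two distinct primitive isotropic vectors agree modulo $2$, then applying a suitable Bertini involution to one of them lowers their product (Proposition~\ref{prop:euclid}). Hence neither generators of $G_0$ nor the count of Barth and Peters are needed. Both come out as by-products.
\item A line bundle of degree two on the generic fiber of $\phi$ defines an involution $\iota$ of $Y$. One rational equivalence on $Y\times_{\PP^1}Y$ shows that $\iota^*$ is a Bertini involution up to a term coming from the fibers, and any such term is absorbed by $W(Y)$ (Proposition~\ref{prop:bertini}). No projective model of $Y$ appears.
\end{enumerate}
For Proposition~\ref{prop:intro}~(b), all that we quote about Enriques surfaces is the three textbook facts at the start of Section~\ref{sect:nef}.

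\subsection*{Plan of the paper}
Section~\ref{sect:prelim} fixes notation and contains the Euclidean algorithm.
Section~\ref{sect:nef} shows that a Weyl orbit has a single nef member.
In Section~\ref{sect:bertini} we prove that $G_Y$ contains the Bertini involutions, and in Section~\ref{sect:orbits} we count the fibrations.
Section~\ref{sect:moduli} computes the ramification degrees over $\CC$.

\section{Preliminaries and Notation}\label{sect:prelim}
Groups act from the left. A vector $r$ with $r^2=-2$ is a \emph{root}, and $s_r(x)=x+(x.r)r$ is its reflection.
In a lattice of signature $(1,n)$ we fix a component of $\{x^2>0\}$, the \emph{positive cone}. Two non-zero vectors in its closure have positive product, unless they are isotropic and proportional.

Let $U$ be the hyperbolic plane and $E_8$ the unique even unimodular negative definite lattice of rank $8$. On $E_8\otimes\RR$ put $|v|^2=-v^2$. We use two classical properties of $E_8$, see \cite[Chapter 4, \S8.1]{CS}.
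Its covering radius is $1$: for each $u\in E_8\otimes\RR$ there is a $v\in E_8$ with $|u-v|\leq1$.
The form $v^2/2 \bmod 2$ vanishes on $136$ classes of $E_8/2E_8$ and is $1$ on the other $120$.

\subsection{The Vinberg lattice}
Let $\I$ be the set of primitive isotropic vectors in the closed positive cone of $E_{10}=U\oplus E_8$. Define $\Ibar\subseteq E_{10}\otimes\FF_2$ as in the introduction.

Let $f\in\I$. By unimodularity there is an $x$ with $x.f=1$, and then $e=x-\frac{x^2}{2}f$ is an element of $\I$ with $e.f=1$. Every such $e$ gives a splitting $E_{10}=\langle e,f\rangle\oplus E_8$ and a \emph{Bertini involution} $\sigma_{e,f}=\id\oplus-\id$. Explicitly,
\begin{equation}\label{eq:sigma}
\sigma_{e,f}(x)=-x+2(x.e)f+2(x.f)e.
\end{equation}
The group $B$ generated by all Bertini involutions preserves $\I$ and acts trivially modulo $2$.

For $v\in E_8\otimes\QQ$ set $e_v=e+v+\frac12|v|^2f$. These are all the rational isotropic vectors having product $1$ with $f$, and $e_v\in\I$ if and only if $v\in E_8$. Expanding the products gives
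\begin{equation}\label{eq:ev}
e_u.e_v=\tfrac12|u-v|^2,\qquad\text{and}\qquad \sigma_{e_v,f}(e)=e_{2v}\quad\text{for } v\in E_8.
\end{equation}

Reduction by means of a covering radius is a familiar technique. See Conway \cite{Conway} and, for the Weyl group of $E_{10}$, the Euclidean algorithm in \cite{KNP}. We need a version which respects classes modulo $2$.

\begin{lemma}\label{lem:estimates}
Let $f,y\in\I$ with $f.y>0$.
\begin{enumerate}
\item There is a $z\in\I$ with $z.f=1$ and $2(z.y)\leq f.y$.
\item For each $e\in\I$ with $e.f=1$ there is a Bertini involution $\sigma$ with $\sigma(e).y\leq 2(f.y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $e\in\I$ with $e.f=1$ and write $y=(f.y)e_u$ with $u\in E_8\otimes\QQ$.
For (1) choose $v\in E_8$ with $|u-v|\leq1$ and put $z=e_v$.
For (2) choose $v\in E_8$ with $|u/2-v|\leq 1$ and put $\sigma=\sigma_{e_v,f}$.
Both estimates follow from \eqref{eq:ev}.
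\end{proof}

\begin{proposition}\label{prop:euclid}
Reduction modulo $2$ induces a bijection $\I/B\to\Ibar$, and $\#\Ibar=527$.
\end{proposition}
\begin{proof}
Let $x,y\in\I$ with $y-x=2w$ and $w\in E_{10}$. We show that $y\in Bx$ by induction on $x.y$. If $x.y=0$, then $x=y$.
Otherwise Lemma~\ref{lem:estimates}~(1) gives $z\in\I$ with $z.x=1$ and $2(z.y)\leq x.y$.
This inequality is strict, because $z.y=1+2(z.w)$ is odd while $x.y=-2w^2$ is divisible by $4$.
Now Lemma~\ref{lem:estimates}~(2) with $(e,f)=(x,z)$ gives $\sigma\in B$ with
\[\sigma(x).y\leq 2(z.y)<x.y.\]
Since $\sigma(x)\equiv y \bmod 2$, the induction hypothesis applies. This proves injectivity.

Let $x\in E_{10}$ represent an element of $\Ibar$. The set $\I$ spans $E_{10}$, as $f$ and the integral $e_v$ already do. So we can choose $f\in\I$ with $x.f$ odd. The vector $(x.f)x-\frac{x^2}{2}f$ is isotropic and congruent to $x$ modulo $2$. It is therefore an odd multiple of an element of $\I$, and this proves surjectivity.

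Finally, $x^2/2 \bmod 2$ vanishes on three of the four classes of $U/2U$. Hence $\#\Ibar=3\cdot136+120-1=527$.
\end{proof}

\section{The nef cone}\label{sect:nef}
The following facts hold in every characteristic, see \cite[\S1.5, \S2.2]{CDL}.
\begin{enumerate}
\item[(F1)] $S_Y\cong E_{10}$.
\item[(F2)] Sending an elliptic fibration to half the class of a fiber is a bijection from the elliptic fibrations, taken up to $\Aut(\PP^1)$, to the primitive isotropic nef classes.
\item[(F3)] The components of a reducible fiber are smooth rational curves forming an extended Dynkin diagram $\tilde A_n$, $\tilde D_n$ or $\tilde E_n$. In particular, the intersection form on the divisors supported on this fiber is negative semidefinite. Its radical is $\ZZ F_0$, where $F_0$ is the fiber divided by the greatest common divisor of its multiplicities.
\end{enumerate}
We identify $S_Y$ with $E_{10}$ so that ample classes lie in the positive cone. Then $\E(Y)$ is the set of nef elements of $\I$.
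By adjunction, an irreducible curve of negative square is a smooth rational curve of square $-2$. Hence a class in the closed positive cone is nef as soon as it is non-negative on all these $(-2)$-curves.

The next lemma is standard. We include a proof by Newman's diamond argument \cite{Newman}, familiar from the numbers game \cite{Mozes}, because it needs no special care at isotropic vectors.

\begin{lemma}\label{lem:nef}
Let $x\in S_Y$ be a non-zero class in the closed positive cone. Then $W(Y)x$ contains exactly one nef class.
\end{lemma}
\begin{proof}
Fix an ample class $h$. A \emph{move} replaces $x$ by $s_C(x)$, where $C$ is a $(-2)$-curve with $x.C<0$. It lowers the positive integer $h.x$, so every maximal sequence of moves ends in a nef class. We show by induction on $h.x$ that this class $\nu(x)$ does not depend on the sequence.

Suppose that two sequences start with different curves $C$ and $D$, and put $a=-x.C>0$ and $b=-x.D>0$. Since $x.(C+D)<0$, the effective class $C+D$ has negative square, so $C.D\in\{0,1\}$.
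If $C.D=0$, one move takes each of $s_C(x)$ and $s_D(x)$ to $x-aC-bD$.
If $C.D=1$, two moves take each of them to $x-(a+b)(C+D)$.
By induction $\nu(s_C(x))=\nu(s_D(x))$, as required.

For any $(-2)$-curve $C$, the classes $x$ and $s_C(x)$ are equal or one arises from the other by a move. So $\nu$ is constant on $W(Y)$-orbits. Since it fixes nef classes, the lemma follows.
\end{proof}

\section{Bertini involutions and the group \texorpdfstring{$G_Y$}{GY}}\label{sect:bertini}
In this section we show that $B\subseteq G_Y$. We begin with a criterion for an isometry to lie in the Weyl group. Fix an elliptic fibration $\phi\colon Y\to\PP^1$ with half fiber $f$.

\begin{definition}
An isometry $g\in O(S_Y)$ is \emph{fibral} if it can be written as a finite sum
\begin{equation}\label{eq:fibral}
g(x)=x+\sum_{(C,D)} n_{CD}\,(x.C)\,D,\qquad n_{CD}\in\ZZ,
\end{equation}
where in each pair $C$ and $D$ are irreducible components of one and the same fiber.
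\end{definition}

An isometry of an irreducible root lattice which is trivial on the discriminant group lies in the Weyl group. This classical fact is used in \cite[Lemma 3.2]{BMS}, and the following lemma is an affine analogue of it.

\begin{lemma}\label{lem:fibral}
Every fibral isometry $g$ lies in $W(Y)$.
\end{lemma}
\begin{proof}
Let $h$ be ample. The isometry $g$ fixes $f$, so it preserves the positive cone and $h.g(h)$ is a positive integer. If $C$ is a component of a reducible fiber, then $g(C)$ is an integral combination of components of that fiber. Therefore $gs_C\colon x\mapsto g(x)+(x.C)g(C)$ is fibral too, and $h.gs_C(h)<h.g(h)$ if $h.g(C)<0$. After finitely many replacements of $g$ by some $gs_C$ we may assume that $h.g(C)\geq0$ for all such $C$. We show that now $g=\id$.

Fix a reducible fiber, let $V$ be the group of divisors supported on it, and write $F_0=\sum m_CC$ as in (F3). By (F3), $V$ embeds into $S_Y$ and $A^2\leq-2$ for all $A\in V\setminus\ZZ F_0$.

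\emph{Step 1: $g$ permutes the components.}
Write $g(C)=A-A'$ with $A,A'\in V$ effective and without common component. If both were non-zero, we would get $-2=g(C)^2\leq A^2+A'^2\leq-4$. As $h.g(C)\geq0$, it follows that $g(C)$ is effective and non-zero. Comparing the sums of the coefficients in $\sum m_C\,g(C)=g(F_0)=F_0$ shows that each $g(C)$ is a single component.

\emph{Step 2: $g$ fixes the components.}
Suppose that $g(D')=D$ for components $D'\neq D$ with $m_D=1$. Put $N=\sum_C n_{CD}C\in V$, and write $A_C$ for the coefficient of $C$ in $A\in V$. Taking the coefficient of $D$ in \eqref{eq:fibral} gives
\begin{equation}\label{eq:coefficient}
A.N=A_{D'}-A_D\qquad\text{for all }A\in V.
\end{equation}
In particular $N\notin\ZZ F_0$. Adding a multiple of $F_0$ to $N$ does not affect \eqref{eq:coefficient}, so we may assume that $N$ is effective and $N-F_0$ is not. Let $A=\min(N,F_0)$, taken coefficientwise. Then $A\neq0,F_0$, hence $A^2\leq-2$. The divisors $F_0-A$ and $N-A$ are effective without common component, so
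\[A.N=A^2-(F_0-A).(N-A)\leq-2.\]
But \eqref{eq:coefficient} gives $A.N\geq-m_D=-1$, a contradiction. Thus $g$ fixes all vertices of multiplicity one of the extended Dynkin diagram. The only symmetry of such a diagram with this property is the identity.

\emph{Step 3: $g=\id$.}
The class of an irreducible fiber is proportional to $f$, so $g$ fixes all components of all fibers. Let $x$ be ample and $d=g(x)-x$. Then $d$ is orthogonal to these components and is a combination of them, so $d^2=0$. Now $g(x)^2=x^2$ gives $x.d=0$, and $d=0$ by the Hodge index theorem. Since ample classes span $S_Y$, we are done.
\end{proof}

The next statement is contained in \cite[Theorem 3.4]{BMS}, and the involution in our proof is the classical bielliptic involution, seen on the generic fiber. Cycles consisting of a graph and products of curves are known from the work of Burns and Rapoport \cite{BR}, where they arise as limits of graphs.

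\begin{proposition}\label{prop:bertini}
Every Bertini involution $\sigma_{e,f}$ of $S_Y$ lies in $G_Y$.
\end{proposition}
\begin{proof}
We have $w\sigma_{e,f}w^{-1}=\sigma_{w(e),w(f)}$ for $w\in W(Y)$. By Lemma~\ref{lem:nef} and (F2) we may therefore assume that $f$ is the half fiber of an elliptic fibration $\phi$. Let $E$ be its generic fiber, a curve over $K=k(\PP^1)$, and let $\LL$ be a line bundle on $Y$ of class $e$. Its degree on $E$ is $e.2f=2$. By Riemann--Roch, $H^0(E,\LL)$ has a basis $s_0,s_1$ without common zero, which defines a finite flat morphism $E\to\PP^1_K$ of degree two. Let $\iota$ be its covering involution, or the identity if the morphism is inseparable. Since $K_Y$ is nef, the birational map $\iota$ is an automorphism of $Y$. It preserves each fiber of $\phi$.

Let $p_1,p_2\colon Y\times Y\to Y$ be the projections and $Z=Y\times_{\PP^1}Y\subseteq Y\times Y$. Being the preimage of the diagonal of $\PP^1\times\PP^1$, it is a divisor of numerical class $2(p_1^*f+p_2^*f)$. It is integral, because it is flat over $\PP^1$ with integral generic fiber $E\times_KE$. Consider the rational section
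\[s=p_1^*s_0\otimes p_2^*s_1-p_1^*s_1\otimes p_2^*s_0\]
of $(p_1^*\LL\otimes p_2^*\LL)|_Z$. On $E\times_KE$ it is regular with zero scheme $E\times_{\PP^1_K}E$. The cycle of this scheme is the diagonal plus the graph of $\iota$; in the inseparable case this means twice the diagonal. The prime divisors of $Z$ which do not dominate $\PP^1$ are the products $C\times D$ of two components of one fiber. So the Weil divisor of $s$ (see \cite[\S2.1, \S2.5]{Fulton}; normality of $Z$ is not required) is
\[\Delta_Y+\Gamma_\iota+\sum_{(C,D)}n_{CD}\,C\times D,\qquad n_{CD}\in\ZZ,\]
where $\Delta_Y$ is the diagonal and $\Gamma_\iota$ the graph of $\iota$. As a cycle on $Y\times Y$ it has numerical class $2(p_1^*e+p_2^*e)(p_1^*f+p_2^*f)$. Intersecting with $p_1^*x\cdot p_2^*y$ for $x,y\in S_Y$, we obtain
\[2(x.e)(f.y)+2(x.f)(e.y)=x.y+\iota^*(x).y+\sum n_{CD}\,(x.C)(D.y).\]
By \eqref{eq:sigma} this says that $\sigma_{e,f}(x)=\iota^*(x)+\sum n_{CD}(x.C)D$. Hence
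\[\iota^*\sigma_{e,f}(x)=x+\sum n_{CD}\,(x.C)\,\iota(D).\]
Since $\iota(D)$ lies in the same fiber as $C$, the isometry $\iota^*\sigma_{e,f}$ is fibral. By Lemma~\ref{lem:fibral} it belongs to $W(Y)$.
\end{proof}

\begin{remark}\label{rem:smooth}
Every closed point of $E$ has even degree, because the fiber class is $2f$. A singular point of $E_{\overline K}$ would be unique, hence purely inseparable over $K$. So $E$ is smooth unless the characteristic is two.
\end{remark}

\section{Orbits of elliptic fibrations}\label{sect:orbits}
We can now count the elliptic fibrations in any characteristic.

\begin{proof}[Proof of Proposition~\ref{prop:intro}~(b)]
By Lemma~\ref{lem:nef} the map $\E(Y)\to\I/W(Y)$ is bijective, and it is $\aut(Y)$-equivariant. By Proposition~\ref{prop:euclid} the $G_Y$-equivariant map $\I\to\Ibar$ is surjective and its fibers are the $B$-orbits. By Proposition~\ref{prop:bertini} we have $B\subseteq G_Y$. Therefore
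\[\E(Y)/\Aut(Y)\cong\I/G_Y\cong\Ibar/\Gbar_Y.\]
The lengths of the $\Gbar_Y$-orbits add up to $\#\Ibar=527$.
\end{proof}

\begin{remark}
Let $G_0$ be the group of isometries which preserve the positive cone and are trivial modulo $2$. Although we did not need it, the equality $G_0=B$ follows quickly, and with it the inclusion $G_0\subseteq G_Y$ of \cite{BGA,BMS}.
Let $g\in G_0$ and $e,f\in\I$ with $e.f=1$. Multiplying $g$ by elements of $B$, we can arrange that $g(f)=f$ by Proposition~\ref{prop:euclid}. Then $g(e)=e_{2v}$ with $v\in E_8$, so by \eqref{eq:ev} we can also arrange that $g(e)=e$. For a root $r\in E_8$ the squares of the two lattice vectors $(r\pm g(r))/2$ add up to $-2$, so $g(r)=\pm r$. The sign is constant along the Dynkin diagram, and hence $g\in\{\id,\sigma_{e,f}\}$.
\end{remark}

\section{The forgetful map between moduli spaces}\label{sect:moduli}
In this section $k=\CC$. We recall the moduli spaces of \cite[Section 8]{BGA} and compute the local degrees of $\P^e_0$. As in \cite[Section 9]{BGA}, this is a calculation of stabilisers.

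\subsection*{Periods}
See \cite[Chapter VIII]{BHPV} for the facts in this paragraph.
Let $\Lambda=U^{\oplus3}\oplus E_8^{\oplus2}$, fix a primitive sublattice $M\cong E_{10}(2)$, and put $N=M^\perp$ and $G=\{g\in O(\Lambda)\mid g(M)=M\}$. The period domain
\[\Omega=\{[\omega]\in\PP(N\otimes\CC)\mid \omega^2=0,\ \omega.\overline\omega>0,\ \omega.r\neq0\text{ for all roots }r\in N\}\]
is an open subset of a smooth quadric, and $O(N)$ acts on it properly discontinuously.
Let $\pi\colon X\to Y$ be the universal cover. It is a K3 surface with a covering involution $\epsilon$, and $\epsilon^*$ is $1$ on $\pi^*S_Y$ and $-1$ on its orthogonal complement. We may identify $H^2(X,\ZZ)$ with $\Lambda$ in such a way that $\pi^*S_Y=M$. Then $\omega:=H^{2,0}(X)$ is a point of $\Omega$. Through $\pi^*$ we identify $O(S_Y)$ with $O(M)$ and view $\I$ as a subset of $M$.

The set $\pm\I$ of all primitive isotropic vectors is a single $O(M)$-orbit, by the splitting in Section~\ref{sect:prelim}. The two moduli spaces are the normal complex spaces
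\[\M_{En,e}=(\pm\I\times\Omega)/G,\qquad \M_{En}=\Omega/G.\]
The points $[Y,f]$ and $[Y]$ are the orbits of $(f,\omega)$ and $\omega$, and $\P^e_0$ is induced by the second projection. The ramification degree $r_f$ is the local degree at $[Y,f]$, that is, the number of preimages near $[Y,f]$ of a general point near $[Y]$.

\subsection*{Ramification}
The strong Torelli theorem \cite[VIII (11.1)]{BHPV} states that a Hodge isometry of $H^2(X,\ZZ)$ which maps some ample class to an ample class is induced by a unique automorphism of $X$. It has the following well known consequence.

\begin{lemma}\label{lem:torelli}
The stabiliser $G_\omega$ of $\omega$ in $G$ has image $\pm G_Y$ in $O(S_Y)$.
\end{lemma}
\begin{proof}
We have $-\id\in G_\omega$, and automorphisms of $Y$ lift to $X$. The preimage of a $(-2)$-curve $C$ consists of two disjoint $(-2)$-curves $C',C''$, and $s_{C'}s_{C''}\in G_\omega$ restricts to $s_C$. So the image contains $\pm G_Y$.

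Conversely, let $g\in G_\omega$ and let $h\in S_Y$ be ample. After multiplying $g$ by $\pm\id$ and by elements $s_{C'}s_{C''}$, we may assume by Lemma~\ref{lem:nef} that $g(\pi^*h)$ is the pullback of a nef class. The ample class $\pi^*h$ is orthogonal to no root of $\Num(X)$, since these roots are effective up to sign. As $g$ preserves $\Num(X)$, the same holds for the nef and big class $g(\pi^*h)$, which is therefore ample. So $g$ is induced by an automorphism of $X$. Since $g$ commutes with $\epsilon^*$, this automorphism commutes with $\epsilon$ and descends to $Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:intro}~(a) and Theorem~\ref{thm:intro}]
As $\Lambda$ is unimodular, there are $G$-equivariant isomorphisms $N^\vee/N\cong M^\vee/M\cong S_Y\otimes\FF_2$, and $g\oplus\id_N$ extends to $\Lambda$ if and only if $g\in O(M)$ is trivial modulo $2$ \cite[\S1.5, \S1.6]{Nikulin}.
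So the kernel of $G\to O(N)$ contains $\pm B$ and acts trivially on $\Ibar$. By Proposition~\ref{prop:euclid} the quotient of $\pm\I$ by this kernel is $\Ibar$. If $\Gamma$ denotes the image of $G$ in $O(N)$, then $\P^e_0$ becomes the projection
\[(\Ibar\times\Omega)/\Gamma\to\Omega/\Gamma.\]

Let $H$ be the finite stabiliser of $\omega$ in $\Gamma$. By Lemma~\ref{lem:torelli} its image in $O(S_Y\otimes\FF_2)$ is $\Gbar_Y$. Choose a connected $H$-stable open neighborhood $T$ of $\omega$ which is disjoint from its translates under $\Gamma\setminus H$. Over the neighborhood $T/H$ of $[Y]$ the projection is
\[\coprod_{\fbar\in\Ibar/\Gbar_Y}T/H_{\fbar}\longrightarrow T/H,\]
where $H_{\fbar}$ is the stabiliser of $\fbar$. Each piece has exactly one point over $[Y]$. By Proposition~\ref{prop:intro}~(b) these are the points $[Y,f]$, one for each isomorphism class of elliptic fibrations.

An element of $H$ which is trivial on $T$ is trivial on the whole quadric, so it is $\pm\id_N$. It then acts trivially on $N^\vee/N\cong\FF_2^{10}$ and lies in $H_{\fbar}$. Hence $T/H_{\fbar}\to T/H$ has degree $[H:H_{\fbar}]$, and
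\[r_f=[H:H_{\fbar}]=\#(\Gbar_Y\cdot\fbar).\]
This is Proposition~\ref{prop:intro}~(a). Together with part (b) it gives Theorem~\ref{thm:intro}.
\end{proof}

\end{document}
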